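\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Viscoelasticity with a moving control]{Null controllability of viscoelasticity and of heat equations with memory by a moving control under the sole covering condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kelvin--Voigt viscoelasticity and heat equations with memory in a bounded domain, with a control whose support moves in time. In dimension two or more, the known null controllability results require the support to sweep the domain as a barrier. We prove that for an open space-time control set, null controllability holds if and only if the time spent in this set by almost every point of the domain is bounded from below. In particular an arbitrarily small moving ball suffices. The theorem covers systems with Lam\'e viscosity, an arbitrary second order elastic operator, and memory in the principal part. For scalar equations with constant coefficients it holds for all measurable control sets. We also obtain the local null controllability of non-linear viscoelasticity.
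\end{abstract}

\maketitle

\noindent\textbf{Key words.} Null controllability, observability, moving control, viscoelasticity, heat equation with memory, Carleman estimate.

\noindent\textbf{AMS subject classifications.} 93B05, 93B07, 74D05, 74D10, 35Q93.

\section{Introduction}

The subject of this article is the geometry of the moving regions from which a viscoelastic body can be brought to rest. We first present the non-linear model, then a linear system which contains its linearization, and then the control problem.

\subsection{Motivation}

\subsubsection{The non-linear model}
Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded connected open set. Let $T>0$ and let $Q\subset(0,T)\times\Omega$ be measurable. The displacement $u(t,x)\in\R^m$ of a clamped Kelvin--Voigt body subject to a force supported in $Q$ solves
\begin{equation}\label{nl}
\begin{cases}
\partial_{tt}u-\dv\big(\sigma(\nabla u)+\mathbb D(\nabla u)\nabla\partial_tu\big)=\one_Qh&\text{in }(0,T)\times\Omega,\\
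u=0&\text{on }(0,T)\times\partial\Omega,\\
(u,\partial_tu)(0)=(u_0,u_1)&\text{in }\Omega.
\end{cases}
\end{equation}
The elastic stress $\sigma$ and the viscosity tensor $\mathbb D$ are smooth near $0$. We assume that $\dv(\mathbb D(0)\nabla y)=\cL y$, where
\[
\cL=\mu\Delta+\mu'\nabla\dv,\qquad \mu>0,\quad\mu'\ge0,\quad \mu'=0\ \text{ if }m\ne d .
\]
The standard scalar linear model is
\begin{equation}\label{kv}
\partial_{tt}u-\Delta u-\Delta\partial_tu+b(x)\partial_tu=\one_Qh,\qquad u|_{\partial\Omega}=0 .
\end{equation}

\subsubsection{The linear system}
For $y(t,x)\in\R^m$ and $z(t,x)\in\R^k$ we consider
\begin{equation}\label{sys}
\begin{cases}
\partial_ty-\cL y+by+Az=\one_Qh&\text{in }(0,T)\times\Omega,\\
\partial_tz=Dz+Ey&\text{in }(0,T)\times\Omega,\\
y=0&\text{on }(0,T)\times\partial\Omega,\\
(y,z)(0)=(y_0,z_0)&\text{in }\Omega.
\end{cases}
\end{equation}
Here $A=\sum_{|\alpha|\le2}A_\alpha(x)\partial^\alpha$, the matrices $b$ and $A_\alpha$ have entries in $L^\infty(\Omega)$, and $D$, $E$ are constant matrices. No sign or ellipticity is required of $A$.

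With $(y,z)=(\partial_tu,u)$, $D=0$ and $E=\mathrm{Id}$, one obtains \eqref{kv} and the linearization of \eqref{nl}. System \eqref{sys} also contains the heat equation with memory
\begin{equation}\label{mem}
\partial_ty-\Delta y+\int_0^t\big(M_0(t-t')y(t')+M_2(t-t')\Delta y(t')\big)\,dt'=\one_Qh,\qquad y|_{\partial\Omega}=0,
\end{equation}
when $M_0$ and $M_2$ are exponential polynomials, that is, solutions of homogeneous linear differential equations with constant coefficients.

\subsubsection{The control problem}
Fix $2\le p<\infty$, with conjugate exponent $p'$. Omitting the number of components, we set
\[
W=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega),\qquad X=L^p(\Omega)\times W,\qquad \cE(I)=L^2(I;W)\cap H^1(I;L^p(\Omega)).
\]
We call \eqref{sys} \emph{null controllable} if for every $(y_0,z_0)\in X$ there is $h\in L^2(0,T;L^p(\Omega))$ such that $(y,z)(T)=0$.

The equation for $z$ propagates nothing in space, so the control region has to visit all of $\Omega$. Chaves-Silva, Rosier and Zuazua \cite{CRZ} proved the null controllability of \eqref{kv} for a region which is carried by a flow, covers $\overline\Omega$, and satisfies further topological assumptions. It has to split $\Omega$ into two components during an interval of time, and no continuous path may avoid it. A small ball never has these properties. Whether covering alone is enough has, to our knowledge, remained open. This is the question we answer.

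\subsection{Main results}
Let $Q_x=\{t:(t,x)\in Q\}$. We consider the two conditions
\begin{gather}
\operatorname*{ess\,inf}_{x\in\Omega}|Q_x|>0,\label{cover}\\
\operatorname{rank}\,[E,DE,\dots,D^{k-1}E]=k.\label{kalman}
\end{gather}

\begin{thm}\label{main}
Let $Q$ be open. Then \eqref{sys} is null controllable if and only if \eqref{cover} and \eqref{kalman} hold.
\end{thm}

\begin{thm}\label{mainmeas}
Let $m=1$, $p=2$ and $\cL=\Delta$. Let $b$ be constant and $A=A_2\Delta+A_0$ with constant row vectors $A_2,A_0$. Then the equivalence of Theorem \ref{main} holds for every measurable set $Q$.
\end{thm}

\noindent\emph{Comments on the condition \eqref{cover}.} By compactness, \eqref{cover} holds for every relatively open subset of $(0,T)\times\overline\Omega$ whose projection is $\overline\Omega$. An example is $Q=\{|x-\gamma(t)|<\eps\}$, where $\gamma$ is a continuous curve passing at distance less than $\eps$ from each point of $\overline\Omega$. Both $\eps$ and $T$ may be arbitrarily small. The region may also jump, or be empty for a while.

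\begin{cor}\label{cormodels}
\emph{(i)} Let $Q$ be open and $b\in L^\infty(\Omega)$, or let $Q$ be measurable and $b$ constant. Then \eqref{kv} is null controllable in $(H^2\cap H^1_0)\times L^2$ with controls in $L^2(Q)$ if and only if \eqref{cover} holds.

\emph{(ii)} Let $Q$ be measurable and satisfy \eqref{cover}, and let $M_0,M_2$ be exponential polynomials. For every $y_0\in L^2(\Omega)$ there is $h\in L^2(Q)$ such that the solution of \eqref{mem} with $y(0)=y_0$ vanishes for all $t\ge T$.
\end{cor}

The same geometry suffices for the non-linear model.

\begin{thm}\label{mainnl}
Let $p>d$, and let $Q$ be open and satisfy \eqref{cover}. If $(u_0,u_1)$ is small enough in $W\times W$, there are $h\in L^2(0,T;L^p)$ and a solution $u\in H^1(0,T;W)\cap H^2(0,T;L^p)$ of \eqref{nl} such that $u(T)=\partial_tu(T)=0$.
\end{thm}

In Lagrangian coordinates a viscous compressible fluid is a particular case of \eqref{nl}. This gives the following result for no-slip walls.

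\begin{cor}\label{corfluid}
Let $p>d$ and let $P$ be smooth near $1$. Let $Q$ be relatively open in $(0,T)\times\overline\Omega$, with projection $\overline\Omega$. Let $(\rho_0-1,v_0)$ be small enough in $W^{1,p}\times W$, with $\int_\Omega(\rho_0-1)=0$. Then there are $f\in L^2(0,T;L^p)$ and a solution $(\rho,v)\in C([0,T];W^{1,p})\times\cE(0,T)$ of
\[
\partial_t\rho+\dv(\rho v)=0,\qquad \rho(\partial_tv+v\cdot\nabla v)-\cL v+\nabla P(\rho)=\one_Qf
\]
which goes from $(\rho_0,v_0)$ at time $0$ to $(1,0)$ at time $T$.
\end{cor}

\begin{remark}
We do not treat time dependent coefficients, or kernels other than exponential polynomials. Outside the setting of Theorem \ref{mainmeas}, if $Q$ is merely measurable, we prove only that \eqref{cover} and \eqref{kalman} are necessary.
\end{remark}

\subsection{Ideas and strategy}
Our starting point is the method applied by Mitra \cite{Mitra} to a compressible fluid coupled with a beam, which builds on \cite{AT,CRZ,BEG,EGG}. A change of unknown weakens the coupling, and a single weight is used for the parabolic equation and for the transport equation. The latter only needs the weight to be monotone along the characteristics. It is solved forward where the weight decreases and backward where it increases, and the two pieces are glued in the control region. Building a weight which allows both this gluing and a parabolic Carleman estimate is what restricts the geometry.

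We keep only the backward half of this construction. Take one small cylinder $(T_1,T_2)\times B\subset Q$, close to the last time at which the control acts. On $(T_1,T_2)$ we use a Carleman weight which increases steeply in time at every point of $\Omega$, and we solve for $z$ backward from $T_2$. The term $Az$, although of second order, is then a small perturbation. We obtain solutions which vanish at $T_2$, but whose value at $T_1$ cannot be prescribed (Theorem \ref{free}). For a solution $V$ of the backward adjoint system and $T_*=(T_1+T_2)/2$, this gives
\[
\|V(T_*)\|\le C\|V(T_1)\|+C\,(\text{observation}).
\]
Covering is used in a separate step, where no weight appears. Since $V$ is analytic in time, \eqref{cover} and \eqref{kalman} give
\[
\|V(T_1)\|\le\eps\|V(T_*)\|+C_\eps\,(\text{observation}).
\]
The two inequalities together yield observability.

\subsection{Related bibliography}
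The lack of controllability with a fixed support is proved in \cite{RR} for the structurally damped wave equation and in \cite{GI} for a heat equation with memory. Moving controls for the former were studied on the circle in \cite{MRR}. Parabolic-transport systems with constant coefficients on the circle are treated in sharp time in \cite{BKL,KL}. These two works separate two branches of the spectrum as in \cite{LZ}, and we use the same splitting for Theorem \ref{mainmeas}.

In several dimensions the closest results are \cite{CRZ} for \eqref{kv}, \cite{GR} on the two-dimensional torus, and \cite{CZZ} for \eqref{mem} with $M_2=0$. All three rely on a weight adapted to the whole motion of the control region.

Condition \eqref{cover} is the moving observation condition of Wang, Zhang and Zuazua \cite{WZZ}, who also exploit analyticity in time. For \eqref{mem} with $M_2=0$ and $M_0$ analytic, they show that it characterizes a two-sided observability inequality. By duality that inequality controls $y(T)$. It does not cancel the memory, which is needed for the solution to stay at rest. An abstract compactness-uniqueness method for null controllability is developed in \cite{Olive}. Our proof does not rely on it.

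\subsection{Outline}
Section \ref{secwp} contains the well posedness of \eqref{sys} and its adjoint. Section \ref{seccarl} contains the weighted estimates. The linear results are proved in Section \ref{secobs} and the non-linear ones in Section \ref{secnl}. Two auxiliary lemmas are proved in Section \ref{appendix}.

\section{Well posedness and the adjoint problem}\label{secwp}

The operator $\cL$ with domain $W$ is invertible and generates an analytic semigroup on $L^p(\Omega)$. It has maximal regularity \cite{DHP}: on a bounded interval $I=(t_0,t_1)$, the Cauchy problem has a unique solution in $\cE(I)$, and
\begin{equation}\label{maxreg}
\|y\|_{\cE(I)}\le C\big(\|y(t_0)\|_W+\|\partial_ty-\cL y\|_{L^2(I;L^p)}\big).
\end{equation}
Set $\mathcal A(y,z)=(\cL y-by-Az,\,Dz+Ey)$, with domain $W\times W$.

\begin{lem}\label{wp}
The operator $\mathcal A$ generates an analytic semigroup $S(t)$ on $X$. If $U_0\in W\times W$ and $G\in L^2(0,T;X)$, the solution of $U'=\mathcal AU+G$, $U(0)=U_0$, belongs to $\cE(0,T)\times H^1(0,T;W)$ and depends continuously on the data.
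\end{lem}

\begin{proof}
The unknown $\tilde z=z-E\cL^{-1}y$ plays the role that the effective viscous flux has in \cite{Mitra}. The map $(y,z)\mapsto(y,\tilde z)$ is an isomorphism of $X$ and of $W\times W$, and
\[
\partial_t\tilde z=Dz+E\cL^{-1}(by+Az)
\]
when $G=0$. Hence $\mathcal A$ is similar to a bounded perturbation of $\operatorname{diag}(\cL,0)$, which proves the first claim. The second follows from \eqref{maxreg} and the equation for $z$, since $by+Az\in C([0,T];L^p)$.
\end{proof}

The space $X$ is reflexive, so $S(t)^*$ is an analytic semigroup on $X^*=L^{p'}\times W^*$. Given $T_2>0$, an \emph{adjoint solution} is a function $V(t)=(q,r)(t)=S(T_2-t)^*V_2$, $t\le T_2$, with $V_2\in X^*$. For $t<T_2$ it satisfies, in $W^*$,
\begin{equation}\label{adj}
-\partial_tq=(\cL-b)^*q+E^{\top}r,\qquad -\partial_tr=D^{\top}r-A^*q .
\end{equation}
The operators $(\cL-b)^*$ and $A^*$ are bounded from $L^{p'}$ to $W^*$. If $U'=\mathcal AU+G$ on $(t_0,T_2)$, Duhamel's formula gives
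\begin{equation}\label{dual}
\langle U(T_2),V_2\rangle=\langle U(t_0),V(t_0)\rangle+\int_{t_0}^{T_2}\langle G,V\rangle\,dt .
\end{equation}

\section{Carleman estimates and weighted solvability}\label{seccarl}

In this section $B\Subset\Omega$ is any ball and $J=(T_1,T_2)$ is any interval of length at most $1/4$. Neither \eqref{cover} nor \eqref{kalman} is used. Our aim is the following theorem, in which no initial condition is imposed.

\begin{thm}\label{free}
There are $\kappa,C>0$ such that, with $\varrho(t)=\exp(\kappa(T_2-t)^{-8})$, the following holds. If $\varrho^2F\in L^2(J;L^p)$, there is a solution $(y,z,h)$ of
\begin{equation}\label{sysF}
\partial_ty-\cL y+by+Az=F+\one_Bh,\qquad\partial_tz=Dz+Ey\qquad\text{in }J\times\Omega
\end{equation}
such that
\[
\|\varrho y\|_{\cE(J)}+\|\varrho z\|_{L^\infty(J;W)}+\|h\|_{L^2(J;L^p)}\le C\|\varrho^2F\|_{L^2(J;L^p)} .
\]
In particular $(y,z)(T_2)=0$.
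\end{thm}

\subsection{Construction of the weight function}
Let $I$ be the open interval whose last quarter is $J$, and let $\Sigma=I\times\partial\Omega$. Fix a ball $B_0\Subset B$ and $\chi\in C_c^\infty(B)$ equal to $1$ on $B_0$. In this section $\|\cdot\|$ and $\|\cdot\|_{B_0}$ are the norms of $L^2(I\times\Omega)$ and $L^2(I\times B_0)$.

Let $\ell\in C^\infty(\overline I;[0,1])$ be symmetric about the midpoint of $I$, nondecreasing on the first half, and equal to $T_2-t$ on $J$. For $s\ge1$ set $\theta=\ell^{-8}$ and $\tau=s\theta$. Then
\begin{equation}\label{theta}
\theta\ge1\ \text{ and }\ |\theta'|\le C\theta^{9/8}\ \text{ on }I,\qquad \theta'\ge8\theta\ \text{ on }J .
\end{equation}
We use the following estimate of Imanuvilov, Puel and Yamamoto \cite{IPY}, in the form recalled in \cite[Section 2]{CG}, with time reversed.

\begin{thm}[\cite{IPY}]\label{ipy}
There are a positive function $\psi\in C^\infty(\overline\Omega)$, equal to $\max\psi$ on $\partial\Omega$, and constants $s_0,C$ with the following property. If $s\ge s_0$, $c\in\{\mu,\mu+\mu'\}$, and $w\in C^\infty(\overline I\times\overline\Omega)$ solves $\partial_tw+c\Delta w=f_0+\dv f_1$ with $f_0,f_1\in L^2(I\times\Omega)$, then
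\begin{multline*}
\|\tau^{\frac12}e^{-\tau\psi}w\|+\|\tau^{-\frac12}e^{-\tau\psi}\nabla w\|
\le C\Big(\|\tau^{-1}e^{-\tau\psi}f_0\|+\|e^{-\tau\psi}f_1\|+\|\tau^{\frac12}e^{-\tau\psi}w\|_{B_0}\\
+s^{-\frac14}\|\theta^{-\frac14}e^{-\tau\psi}w\|_{H^{\frac14,\frac12}(\Sigma)}+s^{-\frac14}\|\theta^{-\frac18}e^{-\tau\psi}w\|_{L^2(\Sigma)}\Big).
\end{multline*}
Here $H^{\frac14,\frac12}(\Sigma)=H^{\frac14}(I;L^2(\partial\Omega))\cap L^2(I;H^{\frac12}(\partial\Omega))$.
\end{thm}

In these references $\psi=e^{2\lambda\|\eta\|_\infty}-e^{\lambda\eta}$, where $\lambda$ is large and fixed, and $\eta$ is positive in $\Omega$, zero on $\partial\Omega$, and has all its critical points in $B_0$. Our weight is
\[
\phi(t,x)=\tau(t)\,(K+\psi(x)),\qquad K\ge2+\max\psi .
\]
The parameter $K$ increases $\partial_t\phi$ on $J$ and does not change $\nabla\phi$. In the rest of this section $s\ge K$ is large in terms of $K$. Constants denoted by $C$ depend on neither $K$ nor $s$.

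\subsection{Carleman estimate for the viscous equation}
We need a weighted regularity estimate, which is proved in Section \ref{appreg}.

\begin{lem}\label{reg}
Let $\zeta\in C^\infty(\overline\Omega;[0,1])$ and $j\in\R$. Let $\varpi=\tau^je^{\pm\phi}$, and let $\mathcal P$ be $\partial_t+\cL$ or $\partial_t-\cL$. Every $w\in L^2(I;H^2\cap H^1_0)\cap H^1(I;L^2)$ satisfies
\[
\|\varpi\zeta^2\nabla^2w\|+\|\tau\varpi\zeta\nabla w\|\le C\big(\|\varpi\zeta^2\mathcal Pw\|+\|\tau^2\varpi w\|\big).
\]
\end{lem}

\begin{lem}\label{carl}
There is $N=N(d)$ such that every $q\in C^\infty(\overline I\times\overline\Omega)^m$ vanishing on $\Sigma$ satisfies
\[
\|\tau e^{-\phi}q\|\le C\|e^{-\phi}(\partial_t+\cL)q\|+C\|\tau^N\chi e^{-\phi}q\|_{L^2(I;H^{-d}(\R^d))}.
\]
\end{lem}

\begin{proof}
Set $f=(\partial_t+\cL)q$. We treat $\dv q$ as the vorticity is treated for the Stokes system in \cite{IPY}.

\emph{Step 1. The divergence.} This step is not needed if $\mu'=0$. We have $(\partial_t+(\mu+\mu')\Delta)\dv q=\dv f$. Apply Theorem \ref{ipy} to $w=e^{-K\tau}\dv q$, with $f_1=e^{-K\tau}f$ and $f_0=-K\tau'w$. By \eqref{theta},
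\[
\tau^{-1}|f_0|\le CKs^{-1/2}\tau^{1/2}|w|,
\]
so this term is absorbed.

For the boundary terms let $\phi^*=\tau(K+\max\psi)$. Then $\phi^*\ge\phi$, with equality on $\Sigma$. For $j\in\{\frac18,\frac14\}$ the function $q_j=\theta^{-j}e^{-\phi^*}q$ vanishes at $T_2$, and \eqref{theta} gives
\[
|(\partial_t+\cL)q_j|\le Ce^{-\phi}(|f|+K\tau|q|).
\]
Estimate \eqref{maxreg} with exponent $2$ bounds $q_j$ in $L^2(I;H^2)\cap H^1(I;L^2)$. By the trace theorem it therefore bounds $\dv q_j$ in $H^{\frac14,\frac12}(\Sigma)$. We obtain
\begin{equation}\label{divq}
\|\tau^{\frac12}e^{-\phi}\dv q\|\le C\big(\|e^{-\phi}f\|+Ks^{-\frac14}\|\tau e^{-\phi}q\|+\|\tau^{\frac12}e^{-\phi}\nabla q\|_{B_0}\big).
\end{equation}

\emph{Step 2. The full vector.} We have $\partial_tq+\mu\Delta q=f-\mu'\nabla\dv q$. Apply Theorem \ref{ipy} to the components of $\tau^{1/2}e^{-K\tau}q$, which vanish on $\Sigma$. The derivative of the time factor is absorbed as before, and we get
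\[
\|\tau e^{-\phi}q\|+\|e^{-\phi}\nabla q\|\le C\big(\|e^{-\phi}f\|+\mu'\|\tau^{\frac12}e^{-\phi}\dv q\|+\|\tau e^{-\phi}q\|_{B_0}\big).
\]
Insert \eqref{divq} and absorb the term with the factor $Ks^{-1/4}$. Then use Lemma \ref{reg} with $\zeta=1$ and $\varpi=\tau^{-1}e^{-\phi}$. With $Z=\chi e^{-\phi}q$, this gives
\[
\mathcal I:=\|\tau e^{-\phi}q\|+\|e^{-\phi}\nabla q\|+\|\tau^{-1}e^{-\phi}\nabla^2q\|\le C\|e^{-\phi}f\|+C\|\tau^{\frac32}Z\|_{L^2(I;H^1)} .
\]

\emph{Step 3. The local term.} We have $\|\tau^{-1}Z\|_{L^2(I;H^2)}\le C\mathcal I$. At each time use the inequality
\[
\|Z\|_{H^1}\le a\|Z\|_{H^2}+a^{-d-1}\|Z\|_{H^{-d}},\qquad a=\eps\tau^{-5/2},
\]
with $\eps$ small and independent of $K,s$. The first term is absorbed by $\mathcal I$. The lemma follows with $N=\frac32+\frac52(d+1)$.
\end{proof}

Set $|F|_0=\|\tau^{-1}e^{\phi}F\|$. By duality we obtain controlled solutions.

\begin{lem}\label{ctrl}
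There is a linear map $F\mapsto(y,h)$, defined for $|F|_0<\infty$, with the following properties. The function $y\in L^2(I;H^2\cap H^1_0)\cap H^1(I;L^2)$ vanishes at the left end of $I$ and solves $\partial_ty-\cL y=F+h$. The control $h$ vanishes outside $I\times B$, and
\begin{equation}\label{ctrlest}
\|e^\phi y\|+\|\tau^{-N}e^\phi h\|_{L^2(I;L^\infty)}+\sum_{|\alpha|\le2}\|\one_{\Omega\setminus B}\tau^{-2}e^\phi\partial^\alpha y\|\le C|F|_0 .
\end{equation}
\end{lem}

\begin{proof}
For $q$ as in Lemma \ref{carl}, consider the pairs $(e^{-\phi}(\partial_t+\cL)q,\ \tau^N\chi e^{-\phi}q)$. They form a subspace of the Hilbert space $L^2(I\times\Omega)\times L^2(I;H^{-d})$. On this subspace $\iint F\cdot q$ defines a linear form of norm at most $C|F|_0$. Extend it by zero on the orthogonal complement, and represent it by $(g_1,g_2)\in L^2(I\times\Omega)\times L^2(I;H^d)$.

Put $y=-e^{-\phi}g_1$ and $h=-\tau^N\chi e^{-\phi}g_2$. Then
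\[
\iint y\cdot(-\partial_t-\cL)q=\iint(F+h)\cdot q
\]
for all such $q$. Thus $y$ is the solution by transposition with zero initial value. It is the strong solution, because $F+h\in L^2(I\times\Omega)$. The first two terms of \eqref{ctrlest} are bounded by construction, since $H^d\subset L^\infty$. For the third, apply Lemma \ref{reg} with $\varpi=\tau^{-2}e^\phi$ and a function $\zeta$ equal to $0$ on $\operatorname{supp}\chi$ and to $1$ outside $B$.
\end{proof}

\subsection{An estimate for the ordinary differential equation}

\begin{lem}\label{hardy}
Let $g\ge0$ on $J$ and $G(t)=\int_t^{T_2}g$. For every $x\in\Omega$,
\[
K\|\tau^{-1}e^{\phi(\cdot,x)}G\|_{L^2(J)}\le\|\tau^{-2}e^{\phi(\cdot,x)}g\|_{L^2(J)},\qquad
K\|e^{K\tau}G\|_{L^2(J)}\le\|e^{K\tau}g\|_{L^2(J)} .
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that $g$ is bounded and vanishes near $T_2$. Let $\varpi,\Lambda$ be positive functions with $\varpi'\ge\Lambda\varpi$. We integrate by parts, and note that the boundary term at $T_1$ is nonpositive:
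\[
\int_J\Lambda\varpi^2G^2\le\frac12\int_J(\varpi^2)'G^2\le\int_J\varpi^2Gg .
\]
Hence $\|\Lambda^{1/2}\varpi G\|_{L^2(J)}\le\|\Lambda^{-1/2}\varpi g\|_{L^2(J)}$. By \eqref{theta} we may take $(\varpi,\Lambda)=(\tau^{-3/2}e^\phi,K\tau)$ or $(\varpi,\Lambda)=(e^{K\tau},K)$.
\end{proof}

\subsection{Proof of Theorem \ref{free}}
We extend sources given on $J$ by zero to $I$. Set $|F|_1=\|e^{K\tau}F\|_{L^2(J;L^p)}$, and let $\mathcal F$ be the Banach space of functions on $J\times\Omega$ with $|F|_0+|F|_1<\infty$. For $F\in\mathcal F$ let $(y,h)$ be given by Lemma \ref{ctrl}, and define on $J$
\[
z(t)=-\int_t^{T_2}e^{(t-t')D}Ey(t')\,dt',\qquad \cM F=\one_{\Omega\setminus B}(by+Az).
\]
Then $\partial_tz=Dz+Ey$ and $|\partial^\alpha z(t,x)|\le C\int_t^{T_2}|\partial^\alpha y(t',x)|\,dt'$.

\emph{Step 1. Estimate in $L^2$.} The first inequality of Lemma \ref{hardy}, integrated over $\Omega\setminus B$, and \eqref{ctrlest} give
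\begin{equation}\label{M0}
|\cM F|_0\le C(s^{-1}+K^{-1})|F|_0 .
\end{equation}

\emph{Step 2. Estimate in $L^p$.} Since $F+h\in L^2(I;L^p)$, we have $y\in\cE(I)$. Apply \eqref{maxreg} to $w_n=e^{K\min(\tau,n)}y$:
\[
\|w_n\|_{\cE(I)}\le C\big(|F|_1+\|e^{K\tau}h\|_{L^2(I;L^p)}+\|K\tau'w_n\|_{L^2(I;L^p)}\big).
\]
By the Gagliardo--Nirenberg and Young inequalities there is $N'$ such that, at each time,
\[
K|\tau'|\,\|w_n\|_{L^p}\le\eps\|w_n\|_W+C_\eps(K|\tau'|)^{N'}\|w_n\|_{L^2}.
\]
Moreover $e^{K\tau}\le e^{-\tau\min\psi}e^\phi$, and $e^{-\tau\min\psi}$ absorbs every power of $\theta$. Hence $h$ and the last term are bounded by means of \eqref{ctrlest}. Taking $\eps$ small and letting $n\to\infty$, we find
\begin{equation}\label{yp}
\|e^{K\tau}y\|_{\cE(I)}+\|K\tau'e^{K\tau}y\|_{L^2(I;L^p)}\le C|F|_1+C_{K,s}|F|_0 .
\end{equation}
Since $\tau'\ge1$ on $J$, the second term on the left controls $by$ with a gain $K^{-1}$. For $Az$ we use the second inequality of Lemma \ref{hardy} with $g(t)=\|y(t)\|_W$. After enlarging $C_{K,s}$,
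\begin{equation}\label{M1}
|\cM F|_1\le CK^{-1}|F|_1+C_{K,s}|F|_0 .
\end{equation}

\emph{Step 3. Conclusion.} Fix $K$, and then $s$, so that the factors $C(s^{-1}+K^{-1})$ in \eqref{M0} and $CK^{-1}$ in \eqref{M1} are at most $1/4$. For the norm $|F|_1+4C_{K,s}|F|_0$, the linear operator $\cM$ has norm at most $1/2$. So $\mathrm{Id}+\cM$ is invertible on $\mathcal F$.

Set $\kappa=Ks$, so that $\varrho=e^{K\tau}$ on $J$. Since $\phi\le2K\tau$ and $p\ge2$, we have $|F|_0+|F|_1\le C\|\varrho^2F\|_{L^2(J;L^p)}$. Apply the construction to $(\mathrm{Id}+\cM)^{-1}F$. Then $(y,z)$ solves \eqref{sysF} with the control $h+\one_B(by+Az)$. The estimate follows from \eqref{ctrlest}, \eqref{yp} and the fact that $\varrho$ is increasing. \qed

\section{Observability and null controllability of the linear system}\label{secobs}

Assume \eqref{cover} and \eqref{kalman}, and let $2\delta$ be the essential infimum in \eqref{cover}. Let $T_Q$ be the essential supremum of the time variable on $Q$. We work with times $T_Q-\delta\le T_1<T_2\le T_Q$. Then
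\begin{equation}\label{early}
|Q_x\cap(0,T_1)|\ge\delta\quad\text{for almost every }x\in\Omega .
\end{equation}
Set $J=(T_1,T_2)$ and $T_*=(T_1+T_2)/2$. If $Q$ is open, we choose these times and a ball $B\Subset\Omega$ so that $|J|\le1/4$ and $J\times B\subset Q$. For an adjoint solution $V=(q,r)$ we write
\[
\mathcal O(V)=\|\one_Qq\|_{L^2(0,T_2;L^{p'})}.
\]

\begin{lem}\label{back}
If $Q$ is open, every adjoint solution satisfies
\begin{equation}\label{backest}
\|V(T_*)\|_{X^*}\le C\|V(T_1)\|_{X^*}+C\,\mathcal O(V).
\end{equation}
\end{lem}

\begin{lem}\label{analytic}
Let $Q$ be measurable. For every $\eps>0$ there is $C_\eps$ such that every adjoint solution satisfies
\[
\|V(T_1)\|_{X^*}\le\eps\|V(T_*)\|_{X^*}+C_\eps\,\mathcal O(V).
\]
\end{lem}

\subsection{Proof of Lemma \ref{back}}
Given $F$, let $U=(y,z)$ and $h$ be given by Theorem \ref{free}. By \eqref{dual},
\[
\iint_{J\times\Omega}F\cdot q=-\langle U(T_1),V(T_1)\rangle-\iint_{J\times B}h\cdot q .
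\]
Taking the supremum over $\|\varrho^2F\|_{L^2(J;L^p)}\le1$ shows that $\|\varrho^{-2}q\|_{L^2(J;L^{p'})}$ is bounded by the right-hand side of \eqref{backest}.

Fix $T_{**}\in(T_*,T_2)$. The weight $\varrho$ is bounded on $(T_1,T_{**})$. The second equation of \eqref{adj}, integrated from $T_1$, then gives the same bound for $r$ in $L^\infty(T_1,T_{**};W^*)$. Finally $\|V(T_*)\|_{X^*}\le C\|V(t)\|_{X^*}$ for $t\in(T_*,T_{**})$, and we integrate in $t$. \qed

\subsection{Proof of Lemma \ref{analytic}}
We have $V(t)=S(T_*-t)^*V(T_*)$ and the semigroup is analytic. Hence there is a bounded convex open set $\mathcal U\subset\mathbb C$ containing $[0,T_1]$ such that $V$ is holomorphic near $\overline{\mathcal U}$ and bounded there by $C\|V(T_*)\|_{X^*}$.

\emph{Step 1. Functions of one variable.} For every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{onevar}
\sum_{j=0}^k|f^{(j)}(T_1)|\le\eps\|f\|_{L^1(\mathcal U)}+C_\eps\int_G|f|\,dt
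\end{equation}
for all $f$ holomorphic in $\mathcal U$ and all measurable $G\subset[0,T_1]$ with $|G|\ge\delta$.

Otherwise there are $f_n$ and $G_n$ for which the left-hand side equals $1$, $\|f_n\|_{L^1(\mathcal U)}\le1/\eps$ and $\int_{G_n}|f_n|\to0$. By Montel's theorem a subsequence converges locally uniformly to some $f\not\equiv0$, and $\int_{G_n}|f|\to0$. This is impossible, because $|G_n|\ge\delta$ and $f$ has finitely many zeros in $[0,T_1]$.

\emph{Step 2. Estimate of $q$.} Expanding $q$ in power series on finitely many discs, we find a representative such that $q(\cdot,x)$ is holomorphic in $\mathcal U$ for almost every $x$. By \eqref{early} we may apply \eqref{onevar} to its components, with $G=Q_x\cap(0,T_1)$. Taking the $L^{p'}$ norm in $x$ and using Minkowski's inequality, we get
\begin{equation}\label{qder}
\sum_{j=0}^k\|\partial_t^jq(T_1)\|_{L^{p'}}\le C\eps\|V(T_*)\|_{X^*}+CC_\eps\,\mathcal O(V).
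\end{equation}

\emph{Step 3. Estimate of $r$.} Set $r_j=E^\top(D^\top)^jr$. By \eqref{adj},
\[
r_0=-\partial_tq-(\cL-b)^*q,\qquad r_{j+1}=-\partial_tr_j+E^\top(D^\top)^jA^*q .
\]
Hence for $j\le k-1$ the norm $\|r_j(T_1)\|_{W^*}$ is bounded by a multiple of the left-hand side of \eqref{qder}. By \eqref{kalman}, $r$ is the image of $(r_0,\dots,r_{k-1})$ under a constant matrix. The lemma follows. \qed

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Step 1. Sufficiency}\label{suff}
Insert Lemma \ref{analytic} into \eqref{backest} and take $\eps$ small. This gives the observability inequality
\begin{equation}\label{obs}
\sup_{0\le t\le T_*}\|V(t)\|_{X^*}\le C\|V(T_*)\|_{X^*}\le C\,\mathcal O(V).
\end{equation}
Let $U_0\in X$, and let $G\in L^2(0,T_2;X)$ vanish for $t>T_1$. By \eqref{obs}, the linear form
\[
\one_Qq\longmapsto-\langle U_0,V(0)\rangle-\int_0^{T_1}\langle G,V\rangle\,dt
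\]
is well defined and bounded on a subspace of $L^2(0,T_2;L^{p'})$. By the Hahn--Banach theorem it is represented by some $h$ with
\[
\|h\|_{L^2(0,T_2;L^p)}\le C\big(\|U_0\|_X+\|G\|_{L^2(0,T_1;X)}\big).
\]
By \eqref{dual}, the solution of $U'=\mathcal AU+G+(\one_Qh,0)$, $U(0)=U_0$, satisfies $U(T_2)=0$. Taking $G=0$ and extending $h$ by zero proves null controllability.

\subsubsection{Step 2. Necessity}\label{nec}
Here $Q$ is any measurable set, and we assume that \eqref{sys} is null controllable.

If \eqref{kalman} fails, there is $\xi\ne0$ with $\xi^\top e^{-tD}E=0$ for all $t$. Then $\xi^\top e^{-tD}z(t)$ is constant in time, which contradicts null controllability.

To prove \eqref{cover}, note that by the open mapping theorem the controls can be chosen with norm at most $C\|(y_0,z_0)\|_X$. Let $x_0\in\Omega$ be a Lebesgue point of $b$, of the $A_\alpha$, and of the map $x\mapsto\one_{Q_x}\in L^1(0,T)$. Almost every point has this property. Fix $Z_0\in C_c^\infty(\R^d)^k$ with $\|\nabla^2Z_0\|_{L^p}=1$. For small $\eps$ take
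\[
y_0=0,\qquad z_0(x)=\eps^{2-d/p}Z_0\big((x-x_0)/\eps\big).
\]
The corresponding controls $h^\eps$ are bounded uniformly in $\eps$ and $x_0$. By Lemma \ref{wp}, $(y^\eps,z^\eps)$ is bounded in $\cE(0,T)\times H^1(0,T;W)$.

Define $R_\eps f(t,x)=\eps^{d/p}f(t,x_0+\eps x)$, extended by zero. This is an isometry into $L^2(0,T;L^p(\R^d))$. If $f^\eps$ is bounded in $L^2(0,T;W^{1,p})$, then $R_\eps f^\eps\rightharpoonup0$, because any weak limit is independent of $x$ and lies in $L^p(\R^d)$. This applies to $y^\eps$, $z^\eps$ and $\nabla z^\eps$. It also gives $R_\eps\partial_ty^\eps=\partial_tR_\eps y^\eps\rightharpoonup0$. Along a subsequence,
\[
R_\eps\nabla^2y^\eps\rightharpoonup Y,\qquad R_\eps\nabla^2z^\eps\rightharpoonup Z,\qquad R_\eps(\one_Qh^\eps)\rightharpoonup H,
\]
the second convergence being in $H^1(0,T;L^p(\R^d))$.

By the choice of $x_0$, the rescaled coefficients converge locally in measure to their values at $x_0$. Likewise $\one_Q(t,x_0+\eps x)$ converges locally in measure to $\one_{Q_{x_0}}(t)$. Therefore $H(t)=0$ for almost every $t\notin Q_{x_0}$, and
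\[
\cL[Y]=\sum_{|\alpha|=2}A_\alpha(x_0)Z_\alpha-H,\qquad \partial_tZ=DZ+EY,\qquad Z(0)=\nabla^2Z_0,\quad Z(T)=0 .
\]
Here $\cL[Y]$ is the expression of $\cL$ with the second derivatives replaced by the components of $Y$.

For almost every $t$, $Y(t)$ is a Hessian on $\R^d$. The Calder\'on--Zygmund inequality gives $\|Y\|_{L^p}\le C\|\cL[Y]\|_{L^p}$, and so $\|\partial_tZ\|_{L^p}\le C(\|Z\|_{L^p}+\|H\|_{L^p})$. By Gr\"onwall's lemma, applied backward from $T$,
\[
1=\|Z(0)\|_{L^p}\le C\|H\|_{L^1(0,T;L^p)}\le C|Q_{x_0}|^{1/2},
\]
with $C$ independent of $x_0$. This is \eqref{cover}. \qed

\subsection{Proof of Theorem \ref{mainmeas}}
Necessity was proved in Section \ref{nec}. For sufficiency take $T_2=T_Q$ and $T_1=T_Q-\delta$. Lemma \ref{analytic} and the argument of Section \ref{suff} apply to measurable sets, so we only have to prove \eqref{backest}.

Let $(\lambda_n,e_n)$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\Delta$. We use the following lemma, which is proved in Section \ref{appmeas}.

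\begin{lem}\label{meas}
Let $\mu_n\ge\lambda_n/2$, and let $G\subset(0,L)\times\Omega$ have positive measure. There is $C$ such that every $w(t)=\sum\beta_ne^{-\mu_nt}e_n$ with $(\beta_n)\in\ell^2$ satisfies $\|w(L)\|_{L^2(\Omega)}\le C\|w\|_{L^2(G)}$.
\end{lem}

Write $V=\sum(q_n,\lambda_n\eta_n)e_n$, so that $\|V\|_{X^*}^2$ is equivalent to $\sum(|q_n|^2+|\eta_n|^2)$. By \eqref{adj},
\[
-q_n'=-(\lambda_n+b)q_n+\lambda_nE^\top\eta_n,\qquad -\eta_n'=D^\top\eta_n+(A_2-\lambda_n^{-1}A_0)^\top q_n .
\]
The matrix on the right is $\mathsf M_n=-\lambda_n\Pi+O(1)$, where $\Pi(q,\eta)=(q-E^\top\eta,0)$ is a projection of rank one. Hence for $n\ge n_0$ it has a simple real eigenvalue $-\mu_n$ with $\mu_n\ge\lambda_n/2$, whose spectral projection is $\Pi_n=\Pi+O(\lambda_n^{-1})$. In particular the matrices $\mathsf M_n(\mathrm{Id}-\Pi_n)$ are uniformly bounded.

Put $\Pi_n=0$ for $n<n_0$. The $\Pi_n$ define a bounded projection of $X^*$ which commutes with the evolution. Let $V^f$ be the projection of $V$ and $V^s=V-V^f$.

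The part $V^s$ evolves with a bounded generator, so $\|V^s(t)\|_{X^*}\le C\|V(T_1)\|_{X^*}$ on $[T_1,T_2]$. For $n_0$ large, the other part satisfies $\|V^f\|_{X^*}\le C\|q^f\|_{L^2}$, and $q^f(t)=\sum_{n\ge n_0}\beta_ne^{-\mu_n(T_2-t)}e_n$. The set $G=Q\cap\{T_*<t<T_2\}$ has positive measure, by the definition of $T_Q$. Lemma \ref{meas}, with time reversed, gives
\[
\|V^f(T_*)\|_{X^*}\le C\|q^f\|_{L^2(G)}\le C\|q\|_{L^2(G)}+C\|V(T_1)\|_{X^*}.
\]
This proves \eqref{backest}. \qed

\subsection{Proof of Corollary \ref{cormodels}}
Part (i) is the case $k=m=1$, $D=0$, $E=1$, $A=-\Delta$ of the two theorems.

For (ii), write $M_j(t)=A_je^{tD}E$ for $j\in\{0,2\}$, with row vectors $A_j$, a matrix $D$ and a column $E\neq0$. Restricting $D$ to the span of the vectors $D^iE$, we may assume \eqref{kalman}. With $z(t)=\int_0^te^{(t-t')D}Ey(t')\,dt'$, equation \eqref{mem} becomes \eqref{sys} with $z_0=0$. Theorem \ref{mainmeas} gives $(y,z)(T)=0$, and the solution stays at zero afterwards. \qed

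\section{Local controllability of the non-linear models}\label{secnl}

\subsection{Proof of Theorem \ref{mainnl}}
With $(y,z)=(\partial_tu,u)$, equation \eqref{nl} is \eqref{sys} with $b=0$, $D=0$, $E=\mathrm{Id}$, $Az=-\dv(\sigma'(0)\nabla z)$, and the additional source
\[
\cN(y,z)=\dv\big(\sigma(\nabla z)-\sigma'(0)\nabla z+(\mathbb D(\nabla z)-\mathbb D(0))\nabla y\big)
\]
in the first equation. Choose $J\times B\subset Q$ as in Section \ref{secobs}, and let $\varrho$ be given by Theorem \ref{free}. For $\mathsf U=(y,z,h)$ on $(0,T_2)$ set
\[
[\mathsf U]=\|\varrho y\|_{\cE(0,T_2)}+\|\varrho z\|_{L^\infty(0,T_2;W)}+\|h\|_{L^2(0,T_2;L^p)}.
\]

\emph{Step 1. The linear problem with a source.} We claim that \eqref{sys}, with data $U_0\in W\times W$ and a source $F$ in the first equation, has a controlled solution satisfying
\begin{equation}\label{linsource}
[\mathsf U]\le C\big(\|U_0\|_{W\times W}+\|\varrho^2F\|_{L^2(0,T_2;L^p)}\big).
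\end{equation}
Let $(y^1,z^1,h^1)$ be given on $J$ by Theorem \ref{free}, with $h^1=0$ outside $B$. Fix $T_1<T_1'<T_2'<T_2$ and a smooth function $\beta(t)$ equal to $0$ for $t\le T_1$ and to $1$ for $t\ge T_1'$. The source
\[
G=\big((1-\beta)F-\beta'y^1,\ -\beta'z^1\big)
\]
belongs to $L^2(0,T_2;X)$ and vanishes for $t>T_1'$.

Apply Section \ref{suff} with $(T_1',T_2')$ in place of $(T_1,T_2)$. We obtain a controlled solution with data $U_0$ and source $G$ which vanishes for $t\ge T_2'$. Its regularity is given by Lemma \ref{wp}. Adding $\beta\,(y^1,z^1,h^1)$ to it proves \eqref{linsource}.

\emph{Step 2. Iteration.} Since $p>d$, the space $W^{1,p}$ is an algebra. For $z,\tilde z$ small in $W$,
\[
\|\cN(y,z)-\cN(\tilde y,\tilde z)\|_{L^p}\le C\big(\|z\|_W+\|\tilde z\|_W+\|y\|_W\big)\|z-\tilde z\|_W+C\|\tilde z\|_W\|y-\tilde y\|_W .
\]
Therefore, when $[\mathsf U]$ and $[\tilde{\mathsf U}]$ are small,
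\begin{equation}\label{quad}
\|\varrho^2(\cN(\mathsf U)-\cN(\tilde{\mathsf U}))\|_{L^2(0,T_2;L^p)}\le C\big([\mathsf U]+[\tilde{\mathsf U}]\big)[\mathsf U-\tilde{\mathsf U}].
\end{equation}
Let $\mathsf U^0=0$, and let $\mathsf U^1$ be given by Step 1 with $U_0=(u_1,u_0)$ and $F=0$. For $n\ge1$ let $\mathsf U^{n+1}-\mathsf U^n$ be given by Step 1 with zero data and $F=\cN(\mathsf U^n)-\cN(\mathsf U^{n-1})$.

For small data, \eqref{linsource} and \eqref{quad} give $[\mathsf U^{n+1}-\mathsf U^n]\le2^{-n}[\mathsf U^1]$ by induction. The limit solves \eqref{nl} on $(0,T_2)$ and satisfies $(y,z)(T_2)=0$. We extend it by zero. \qed

\subsection{Proof of Corollary \ref{corfluid}}
The map $w\mapsto\det(\mathrm{Id}+\nabla w)-1$ is smooth from $W$ to the space of functions in $W^{1,p}$ with zero mean. Its derivative at $0$ is $\dv$, which is onto by the $L^p$ theory of the Stokes problem. By the surjective mapping theorem there is a small $w\in W$ with $\det(\mathrm{Id}+\nabla w)=\rho_0$. The map $\mathrm{id}+w$ is a diffeomorphism of $\overline\Omega$. Define
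\[
\mathrm{id}+u_0=(\mathrm{id}+w)^{-1},\qquad u_1=v_0\circ(\mathrm{id}+u_0).
\]
Both $u_0$ and $u_1$ are small in $W$.

Write $\Phi=\mathrm{id}+u$ and $\mathsf F=\nabla\Phi$, and set
\[
\rho\circ\Phi=1/\det\mathsf F,\qquad v\circ\Phi=\partial_tu,\qquad f\circ\Phi=h/\det\mathsf F.
\]
The continuity equation holds identically. The momentum equation becomes the first equation of \eqref{nl}, with
\[
\sigma=-P(1/\det\mathsf F)\operatorname{cof}\mathsf F,\qquad
\mathbb D\,\mathsf H=\big(\mu\,\mathsf H\mathsf F^{-1}+\mu'\operatorname{tr}(\mathsf H\mathsf F^{-1})\,\mathrm{Id}\big)\operatorname{cof}\mathsf F .
\]
By compactness there is an open set $Q'$ which satisfies \eqref{cover} and whose closure is a compact subset of $Q$. Apply Theorem \ref{mainnl} with $Q'$, taking $h=0$ outside $Q'$. Its proof shows that $u$ is small in $C([0,T];W)$. Hence each $\Phi(t)$ is a diffeomorphism of $\overline\Omega$, and $(t,\Phi(t,x))\in Q$ for $(t,x)\in Q'$. The triple $(\rho,v,f)$ has the required properties. \qed

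\section{Appendix}\label{appendix}

\subsection{Proof of Lemma \ref{reg}}\label{appreg}
Let $g\in C_c^\infty(\R)$ equal $1$ near $0$. By \eqref{theta}, the time derivative of $g(\theta/n)$ is $O(\theta^{1/8})$ uniformly in $n$. Replacing $w$ by $g(\theta/n)w$ and using Fatou's lemma, we may assume that $w$ has compact support in time.

Since $s\ge K$, we have $|\nabla\varpi|\le C\tau\varpi$ and $|\partial_t\varpi|+|\nabla^2\varpi|\le C\tau^2\varpi$. Estimate \eqref{maxreg} with exponent $2$, applied to $\varpi\zeta^2w$, gives
\[
\|\varpi\zeta^2\nabla^2w\|\le C\big(\|\varpi\zeta^2\mathcal Pw\|+\|\tau\varpi\zeta\nabla w\|+\|\tau^2\varpi w\|\big).
\]
An integration by parts gives
\[
\|\tau\varpi\zeta\nabla w\|^2\le C\|\tau^2\varpi w\|\big(\|\varpi\zeta^2\nabla^2w\|+\|\tau\varpi\zeta\nabla w\|\big).
\]
We conclude with Young's inequality. \qed

\subsection{Proof of Lemma \ref{meas}}\label{appmeas}
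We follow the method of \cite{PW,AEWZ}. Shrinking $G$, we may assume that its sections $G^t=\{x:(t,x)\in G\}$ lie in a fixed ball $B_R$, with $R\le1$ and $B_{4R}\subset\Omega$. By Fubini's theorem there are $\delta'>0$ and a set $\mathcal T\subset(0,L)$ of positive measure such that $|G^t|\ge\delta'$ for $t\in\mathcal T$.

The spectral inequality of \cite{AEWZ} states that
\[
\|f\|_{L^2(\Omega)}\le Ce^{C\sqrt\lambda}\|f\|_{L^2(\omega)}
\]
for all $\lambda>0$, all $f\in\operatorname{span}\{e_n:\lambda_n\le\lambda\}$ and all measurable $\omega\subset B_R$ with $|\omega|\ge\delta'$. The constant depends only on $\Omega$, $R$ and $\delta'$. Splitting $w(t)$ at the frequency $\lambda$, we get for $t\in\mathcal T$ and $0\le t'<t$
\begin{equation}\label{split}
\|w(t)\|_{L^2(\Omega)}\le Ce^{C\sqrt\lambda}\big(\|w(t)\|_{L^2(G^t)}+e^{-\lambda(t-t')/2}\|w(t')\|_{L^2(\Omega)}\big).
\end{equation}

Let $t_\infty\in(0,L)$ be a density point of $\mathcal T$, and set $t_j=t_\infty+l_j$ with $l_j=2^{-j}l_0$. If $l_0\le1$ is small, then $t_0<L$ and $\mathcal T$ fills at least half of the upper half of each interval $(t_{j+1},t_j)$. This part of $\mathcal T$ has measure at least $l_j/8$, and on it $t-t_{j+1}\ge l_j/4$.

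Average \eqref{split} over this set, with $t'=t_{j+1}$ and $\lambda=(M/l_j)^2$, $M\ge1$. Since $\|w(t)\|_{L^2(\Omega)}$ is nonincreasing, there is $C'$ independent of $M$ and $j$ such that
\[
a_j:=e^{-C'M/l_j}\|w(t_j)\|_{L^2(\Omega)}\le\|w\|_{L^2(G)}+e^{(2C'M-M^2/8)/l_j}\,a_{j+1}.
\]
For $M$ large the last exponential is at most $1/2$ for all $j$. The sequence $(a_j)$ is bounded, so iteration gives $a_0\le2\|w\|_{L^2(G)}$. Since $\|w(L)\|_{L^2(\Omega)}\le\|w(t_0)\|_{L^2(\Omega)}$, the lemma follows. \qed

\end{document}
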